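\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary proof of the nonexistence of pure bubble blow-up for the 3D radial energy critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns radial type II blow-up solutions of the focusing quintic wave equation in three dimensions. Shen recently proved that the free wave in their soliton resolution cannot be zero, whatever the number and signs of the bubbles. We give a short proof of this theorem, using integration along characteristics, Gronwall's inequality, the maximal theorem and the virial identity. The argument never has to separate the bubbles or follow their sizes.
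\end{abstract}

\section{Introduction}

\subsection{Background}

We study real-valued radial solutions of the energy critical wave equation
\[
 \partial_t^2 u-\Delta u=u^5,\qquad x\in\Rm^3. \qquad\qquad \hbox{(CP1)}
\]
As usual, a solution satisfies Duhamel's formula, the pair $\vec u=(u,u_t)$ is continuous in time with values in $\dot H^1\times L^2$, and $u\in L^5L^{10}$ on compact time intervals. The dilation $u\mapsto\lambda^{-1/2}u(x/\lambda,t/\lambda)$ preserves both the equation and the norm of $\dot H^1\times L^2$.

\paragraph{Ground states} The nonzero radial stationary solutions are $\pm W_\lambda$, where
\[
 W(x)=\left(\tfrac13+|x|^2\right)^{-1/2},\qquad W_\lambda(x)=\lambda^{-1/2}W(x/\lambda),\quad\lambda>0.
\]

\paragraph{Type II blow-up} Blow-up at a finite time $T_+$ is of type II if $\vec u(t)$ stays bounded in $\dot H^1\times L^2$. The first examples are due to Krieger-Schlag-Tataru \cite{kst}. By the soliton resolution theorem of Duyckaerts-Kenig-Merle \cite{dkm}, every radial solution of this kind satisfies
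\begin{equation}\label{resolution}
 \vec u(t)=\sum_{j=1}^N\zeta_j(W_{\lambda_j(t)},0)+\vec u_L(t)+o(1),\qquad \lambda_N(t)\ll\cdots\ll\lambda_1(t)\ll T_+-t,
\end{equation}
in $\dot H^1\times L^2$ as $t\to T_+$, for some $N\geq1$, signs $\zeta_j$ and a finite-energy free wave $u_L$. One speaks of a pure bubble solution when the radiation part $u_L$ is zero.

\subsection{Main topic and result}

Pure bubble blow-up with $N=1$ is excluded by the works of Duyckaerts-Merle \cite{dm} and Jendrej \cite{jspeed}. Jendrej \cite{jtwo} also excluded two bubbles of opposite signs. The general case was settled by Shen \cite{shen1}, and our purpose is to give a simple proof of that result.

\begin{theorem}[Shen]\label{thm main}
If $u$ is a radial solution of (CP1) with type II blow-up in finite time, then $u_L\neq0$ in \eqref{resolution}. That is, radial pure bubble blow-up is impossible for every number of bubbles and every choice of signs.
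\end{theorem}

We deduce it from a rigidity statement in which no bubbles appear. Throughout, $r=|x|$, $w(r,t)=ru(r,t)$, and $\|\cdot\|$ is the norm of $L^2((0,\infty);{\rm d}r)$. Thus $\|\nabla u\|_{L^2(\Rm^3)}^2=4\pi\|w_r\|^2$ and $\|u_t\|_{L^2(\Rm^3)}^2=4\pi\|w_t\|^2$.

\begin{proposition}\label{rigidity}
For every $B\geq1$ there is $\eps=\eps(B)>0$ with the following property. If $u$ is a radial solution of (CP1) on a time interval $(0,T]$, and
\begin{equation}\label{hyp}
 w(r,t)=0\ \hbox{ for } r\geq t,\qquad \|w_r(t)\|\leq B,\qquad \|w_t(t)\|\leq\eps
\end{equation}
for all $t\in(0,T]$, then $u\equiv0$.
\end{proposition}

\begin{remark}
The proof in \cite{shen1} starts from a quantitative soliton resolution theory for exterior solutions. It refines this theory by induction on the bubbles, expands the energy, determines the size of the first bubble and selects special times at which to apply the virial identity. None of these steps is needed here. We do take two ideas from \cite{shen1}: to compare the contributions of the outgoing wave to the two sides of the virial identity, and to bound the errors by a maximal function of that wave.
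\end{remark}

\begin{remark}
Shen \cite{shen2} later showed, again by quantitative soliton resolution, that $N=1$ in \eqref{resolution} even when $u_L\neq0$. Together with the one-bubble case this gives a second proof of Theorem \ref{thm main}. We neither use nor recover that result. For $k$-equivariant wave maps with $k\geq2$, Jendrej-Yin-Zhao \cite{jyz} have excluded blow-up with sufficiently regular radiation by modulation analysis.
\end{remark}

\subsection{General idea}

We reverse time, so that the solution emerges from a singularity at $t=0$ and satisfies \eqref{hyp}. After a dilation, the supremum of $|w|$ over the region $r\geq1$ is exactly one.

\paragraph{Transport of kinetic energy} No wave enters the cone $r<t$ from outside. We therefore compare $w_t$ with the outgoing wave $g(t-r)$ that agrees with it at time $T$. The difference is estimated by Gronwall's inequality in the variable $r$, starting from infinity. This imitates the classical bound for Jost solutions in terms of the first moment of the potential (see \cite{dt}, for instance). Our potential is $5u^4$, and its first moment $5\int ru^4\dd r$ is bounded by Hardy's inequality, however many bubbles are present.

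\paragraph{Use of the virial identity} By this comparison, the two kinetic terms in the virial identity cancel up to $O(\eps^2)$. What is left says that $\int ww_t\dd r=O(\eps)$. But $w_t$ is close to $-w_r$ for $r\geq1$, so this integral is roughly $w(1,t)^2/2$. The resulting bound on $w$ contradicts the normalization.

\subsection{Structure of this work}

Section 2 collects standard facts. Section 3 contains the estimate of the kinetic energy. In Section 4 we insert it in the virial identity and prove Proposition \ref{rigidity} and Theorem \ref{thm main}.

\section{Preliminary results}

\paragraph{Notations} We write $X\lesssim Y$ if $X\leq CY$ with an absolute constant $C$, and $X\lesssim_BY$ if $C$ may depend on $B$.

\paragraph{Standard tools} We use the following well-known results. The first two belong to the local theory of (CP1), for which see \cite{km,dkm}. The third is the Hardy-Littlewood maximal theorem \cite{stein}.
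\begin{itemize}
 \item Data of sufficiently small norm $\eta$ in $\dot H^1\times L^2$ generate a global solution $v$ with $\sup_t\|\vec v(t)\|_{\dot H^1\times L^2}\lesssim\eta$.
 \item Two solutions whose data at time $s$ agree for $|x|>R$ agree for $|x|>R+|t-s|$, as long as both exist.
 \item The operator $\mathbf Mg(t)=\sup_{h>0}h^{-1}\int_{t-h}^t|g(s)|\dd s$ is bounded on $L^2(\Rm)$.
\end{itemize}
In the rest of this section $u$ is a radial solution satisfying \eqref{hyp}. We set $w=0$ for $t\leq0$.

\subsection{Pointwise bounds}

Since $w(0,t)=0$, the Cauchy-Schwarz and Hardy inequalities give
\begin{equation}\label{space}
 |w(r,t)-w(r',t)|\leq B|r-r'|^{1/2},\qquad |w(r,t)|\leq Br^{1/2},\qquad \int_0^\infty\frac{w(r,t)^2}{r^2}\dd r\leq4B^2.
\end{equation}
In particular $\|w(t)\|\leq Bt\to0$ as $t\to0^+$, so $\|w(t)-w(t')\|\leq\eps|t-t'|$ for all $t,t'\leq T$. Applying $\sup|f|^2\leq2\|f\|\|f_r\|$ to $f=w(t)-w(t')$, we obtain
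\begin{equation}\label{time}
 |w(r,t)-w(r,t')|^2\leq4B\eps|t-t'|.
\end{equation}

\subsection{Characteristic lines}

The extended function $w$ vanishes near every point $(r,0)$ with $r>0$. Hence
\[
 w_{tt}-w_{rr}=F,\qquad F(r,t)\doteq r^{-4}w(r,t)^5,
\]
in the sense of distributions for $r>0$, $t<T$. Equivalently, $p=w_t+w_r$ and $q=w_t-w_r$ solve the transport equations $(\partial_t-\partial_r)p=(\partial_t+\partial_r)q=F$. Here $F$ is continuous, and $p,q$ are continuous in time with values in $L^2_{\rm loc}(0,\infty)$. All three vanish for $r>t$. Integrating along characteristics, we find for every $t\leq T$ and almost every $r>0$ that
\begin{align}
 p(r,t)&=\int_r^\infty F(\rho,t+r-\rho)\dd\rho, \label{incoming}\\
 q(R,T)-q(r,t)&=\int_r^RF(\rho,t-r+\rho)\dd\rho,\qquad R\doteq r+T-t. \label{outgoing}
\end{align}
We identify $p$ with the continuous function on the right of \eqref{incoming}. It is then the classical derivative of $w$ along each line $t-r=\hbox{const}$. Since $2w_t=p+q$, combining \eqref{outgoing} with \eqref{incoming} at the points $(r,t)$ and $(R,T)$ yields
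\begin{equation}\label{difference}
 w_t(R,T)-w_t(r,t)=\frac12\int_r^\infty\big[F(\rho,T-|\rho-R|)-F(\rho,t+r-\rho)\big]\dd\rho.
\end{equation}

\section{Transport of kinetic energy}

An outgoing wave which is at radius $r$ at time $T$ has been travelling for a time $r$. For such a wave the two integrals in the next lemma are equal. We show that the nonlinearity changes this very little.

\begin{lemma}\label{kinetic}
Let $u$ be a radial solution satisfying \eqref{hyp} with $B\eps\leq1/100$, and suppose that $|w(r,t)|\leq1$ for all $r\geq1$ and $t\leq T$. Then
\[
 \left|\int_0^T\|w_t(t)\|^2\dd t-\int_0^\infty r\,w_t(r,T)^2\dd r\right|\lesssim_B\eps^2.
\]
The implicit constant does not depend on $T$.
\end{lemma}

\begin{proof}
Let $g(s)=w_t(T-s,T)$ for $s<T$, and $g(s)=0$ otherwise. Then $g$ is supported in $[0,T]$, $\|g\|_{L^2(\Rm)}\leq\eps$, and
\begin{equation}\label{free}
 \int_0^T\!\!\int_0^\infty g(t-r)^2\dd r\dd t=\int_0^T(T-s)g(s)^2\dd s=\int_0^\infty r\,w_t(r,T)^2\dd r.
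\end{equation}
For $r>0$ and $t\leq T$ we put $J(r,t)=[t-r,t+r]\cap(-\infty,T]$ and define
\begin{gather*}
 V(r,t)=\frac5{r^3}\max_{s\in J(r,t)}w(r,s)^4,\qquad a(r,t)=\frac1{2r}\int_{J(r,t)}|w_t(r,s)|\dd s,\\
 H(r,t)=\int_r^\infty V(\rho,t)\,a(\rho,t)\dd\rho.
\end{gather*}
For fixed $t$, the function $V$ is locally bounded and $a$ is locally integrable on $r>0$, and both vanish for $r>T$. So $H(\cdot,t)$ is locally absolutely continuous on $(0,\infty)$ and vanishes for $r\geq T$.

\medskip\noindent\emph{Step 1: the potential.} For $r\geq1$ we have $V(r,t)\leq5r^{-3}$. For all $r>0$, the inequality $(x+y)^4\leq8x^4+8y^4$ and the bounds \eqref{time}, \eqref{space} give
\[
 V(r,t)\leq\frac{40}{r^3}\left(w(r,t)^4+16B^2\eps^2r^2\right)\leq40B^2\,\frac{w(r,t)^2}{r^2}+\frac1{4r}.
\]
Thus $\int_r^\infty V(\rho,t)\dd\rho$ is at most $\frac52r^{-2}$ if $r\geq1$, and at most $\frac52+160B^4+\frac14\log\frac1r$ if $r<1$. Consequently
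\begin{equation}\label{potential}
 \exp\left(\int_r^\infty V(\rho,t)\dd\rho\right)-1\lesssim_B\omega(r)\doteq\min\{r^{-1/4},r^{-2}\}.
\end{equation}

\noindent\emph{Step 2: comparison with the outgoing wave.} In \eqref{difference} we have $w_t(R,T)=g(t-r)$. The two times at which $F$ is evaluated there lie in $J(\rho-r,t)$, because
\[
 t-(\rho-r)\leq T-|\rho-R|\leq\min\{T,\,t+(\rho-r)\},\qquad\rho\geq r.
\]
For almost every $\rho$, the function $F(\rho,\cdot)$ is absolutely continuous with derivative $5\rho^{-4}w^4w_t$. Writing $t'$ in place of $t$, we deduce that for almost every $(r,t')$,
\[
 |w_t(r,t')-g(t'-r)|\leq\frac12\int_r^\infty\!\!\int_{J(\rho-r,t')}\frac{5w(\rho,s)^4}{\rho^4}\,|w_t(\rho,s)|\dd s\dd\rho.
\]
If $t\leq T$ is any time with $|t-t'|\leq r$, then $J(\rho-r,t')\subset J(\rho,t)$. Therefore
\begin{equation}\label{compare}
 |w_t(r,t')-g(t'-r)|\leq H(r,t),\qquad t'\in J(r,t).
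\end{equation}

\noindent\emph{Step 3: Gronwall's inequality.} Fix $t\in(0,T)$ with $\mathbf Mg(t)<\infty$. Integrating \eqref{compare} over $t'\in J(r,t)$ and dividing by $2r$, we get $a(r,t)\leq\mathbf Mg(t)+H(r,t)$ for almost every $r$. Hence
\[
 -\partial_rH(r,t)\leq V(r,t)\big(\mathbf Mg(t)+H(r,t)\big),\qquad H(T,t)=0.
\]
By Gronwall's inequality and \eqref{potential},
\[
 H(r,t)\leq\mathbf Mg(t)\left[\exp\left(\int_r^\infty V(\rho,t)\dd\rho\right)-1\right]\lesssim_B\omega(r)\,\mathbf Mg(t).
\]
Now \eqref{compare} with $t'=t$ shows that, for almost every $(r,t)\in(0,\infty)\times(0,T)$,
\[
 \left|w_t(r,t)^2-g(t-r)^2\right|\lesssim_B\omega(r)\,|g(t-r)|\,\mathbf Mg(t)+\omega(r)^2\,\mathbf Mg(t)^2.
\]
We integrate first in $t$, using the Cauchy-Schwarz inequality and the maximal theorem, and then in $r$:
\[
 \int_0^\infty\!\!\int_0^T\left|w_t(r,t)^2-g(t-r)^2\right|\dd t\dd r\lesssim_B\eps^2\int_0^\infty\left(\omega+\omega^2\right)\dd r\lesssim\eps^2.
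\]
In view of \eqref{free}, the lemma follows.
\end{proof}

\section{The virial identity}

We first recall the classical virial identity, with its justification for finite-energy solutions.

\begin{lemma}\label{virial}
If $u$ is a radial solution satisfying \eqref{hyp}, then for every $t\in(0,T]$,
\[
 I(t)\doteq\int_0^\infty w_t(r,t)\left(rw_r(r,t)-\frac12w(r,t)\right)\dd r=-\int_0^t\|w_t(s)\|^2\dd s.
\]
\end{lemma}

\begin{proof}
Let $\Lambda v=x\cdot\nabla v+v/2$, so that $4\pi I=\int_{\Rm^3}u_t\Lambda u\dd x$. If $v$ is smooth and compactly supported in $x$, integration by parts gives $\int\Delta v\,\Lambda v\dd x=0$ and $\int v_t\Lambda v_t\dd x=-\int v_t^2\dd x$. Thus
\[
 \frac{\rm d}{{\rm d}t}\int_{\Rm^3}v_t\Lambda v\dd x=-\int_{\Rm^3}v_t^2\dd x+\int_{\Rm^3}(v_{tt}-\Delta v)\Lambda v\dd x.
\]
We apply this to spatial mollifications of $u$ and integrate over a compact subinterval of $(0,T]$. We may pass to the limit because the supports are bounded, $\vec u\in C(\dot H^1\times L^2)$ and $u^5\in L^1L^2$. The last term disappears in the limit, since $u^5\Lambda u=\frac16{\rm div}(xu^6)$ and $xu^6\in W^{1,1}(\Rm^3)$ for almost every time. Hence $I'=-\|w_t\|^2$. Finally $|I(t)|\leq2B\eps t\to0$ as $t\to0^+$.
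\end{proof}

\begin{proof}[Proof of Proposition \ref{rigidity}]
Let $\eps\leq1/(100B)$ and suppose that $u\not\equiv0$. The function
\[
 m(R)=\sup\{|w(r,t)|:\ r\geq R,\ t\leq T\},\qquad R\geq0,
\]
is finite and continuous by \eqref{space}, with $m(0)>0$ and $m(T)=0$. So $m(R)=R^{1/2}$ for some $R\in(0,T)$. We replace $w$ by its dilation $R^{-1/2}w(Rr,Rt)$ and $T$ by $T/R$. This preserves the equation and \eqref{hyp}, with the same $B$ and $\eps$, and now
\begin{equation}\label{normal}
 \sup\{|w(r,t)|:\ r\geq1,\ t\leq T\}=1.
\end{equation}
It follows from \eqref{incoming} that
\begin{equation}\label{p bound}
 |p(r,t)|\leq\frac1{3r^3},\qquad r\geq1,\ t\leq T.
\end{equation}
Since also $\|p(t)\|\leq B+\eps$, we have $\|rp(t)\|\lesssim_B1$.

Fix $t\in(0,T]$. Substituting $w_r=p-w_t$ in Lemma \ref{virial}, we obtain
\[
 \frac12\int_0^\infty ww_t\dd r=\int_0^\infty rp\,w_t\dd r+\left[\int_0^t\|w_t(s)\|^2\dd s-\int_0^\infty rw_t^2\dd r\right],
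\]
where the integrals in $r$ are taken at time $t$. The first term on the right is $O_B(\eps)$ by the Cauchy-Schwarz inequality. The bracket is $O_B(\eps^2)$ by Lemma \ref{kinetic}, applied on the interval $(0,t]$. Moreover $\int_0^1|ww_t|\dd r\leq B\eps$ by \eqref{space}. Hence $\left|\int_1^\infty ww_t\dd r\right|\leq C_B\eps$, where $C_B$ depends only on $B$. Using \eqref{normal} and \eqref{p bound}, we find
\[
 \frac12w(1,t)^2=-\int_1^\infty ww_r\dd r=\int_1^\infty ww_t\dd r-\int_1^\infty wp\dd r\leq C_B\eps+\frac16.
\]
We choose $\eps$ so small that $C_B\eps\leq1/18$. Then $|w(1,t)|\leq2/3$ for $0<t\leq T$, and trivially also for $t\leq0$. Integrating along outgoing lines and using \eqref{p bound} again, we conclude that
\[
 |w(r,t)|\leq|w(1,t-r+1)|+\int_1^r|p(\rho,t-r+\rho)|\dd\rho\leq\frac23+\frac16=\frac56
\]
for all $r\geq1$ and $t\leq T$. This contradicts \eqref{normal}.
\end{proof}

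\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that \eqref{resolution} holds with $u_L=0$. After the change of variable $t\mapsto T_+-t$, the solution is defined on some interval $(0,T]$ and blows up as $t\to0^+$. All the scales are $o(t)$, so \eqref{resolution} implies that $\|w_r(t)\|\leq B$ on $(0,T]$ for some $B\geq1$, and that
\[
 \|w_t(t)\|\to0,\qquad \eta(t)\doteq\left(\int_{|x|>t}\left(|\nabla u(x,t)|^2+|u_t(x,t)|^2\right)\dd x\right)^{1/2}\to0\qquad\hbox{as } t\to0^+.
\]
We check the support condition by the usual truncation argument, as in \cite{dkm}. For small $s>0$, let $v$ be the solution whose data at time $s$ are
\[
 \left(u(\max\{r,s\},s),\ \mathbf 1_{\{r>s\}}\,u_t(r,s)\right).
\]
These data have norm $\eta(s)$. Thus $v$ is global, $\|\vec v(t)\|_{\dot H^1\times L^2}\lesssim\eta(s)$, and $v=u$ for $|x|>t$, $s\leq t\leq T$. It follows that $\eta(t)\lesssim\eta(s)$. Letting $s\to0^+$ gives $\eta(t)=0$, and since $u(t)\in L^6$ we get $u(x,t)=0$ for $|x|\geq t$.

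After decreasing $T$, all the conditions in \eqref{hyp} hold with $\eps=\eps(B)$. Proposition \ref{rigidity} then shows that $u\equiv0$ on $(0,T]$, which is impossible for a solution that blows up at $t=0$.
\end{proof}

\end{document}
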